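# A short proof of the Kozlov–Lokharu theorem on negative eigenvalues for water waves of greatest height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linearizing the water wave problem at an extreme wave gives a Laplacian whose Robin coefficient blows up like $1/r$ at a corner. Kozlov and Lokharu proved that its real self-adjoint realizations have discrete spectrum, and that their large negative eigenvalues are simple and asymptotically geometric. We give a short, self-contained proof. It uses one model, the tangent sector, and one first-order a priori estimate. Transplanting eigenfunctions between the domain and the sector gives existence, exhaustion, simplicity and the remainder estimate together.

## 1. The theorem

Let $\eta>0$ and $\rho$ be real, even, $\Lambda$-periodic functions. Assume that $\eta$ is continuous, and that $\eta\in C^2$ and $\rho\in C^1$ outside $\Lambda\mathbb Z$. Fix $\alpha\in(0,1]$, $a_0\in\mathbb R$ and $\rho_0>0$. The hypotheses at the crest are, as $x\downarrow0$,
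$$\eta'=-a_0+O(x^\alpha),\qquad \rho=\rho_0+O(x^\alpha),\tag{1}$$
$$\eta''=O(x^{\alpha-1}),\qquad \rho'=O(x^{\alpha-1}).\tag{2}$$

Let $\Omega=\{0<x<\Lambda/2,\ 0<y<\eta(x)\}$, with top $S$, bottom $B$ and outer normal $n$. Polar coordinates at the crest $O=(0,\eta(0))$ are defined by $x=r\sin\theta$, $\eta(0)-y=r\cos\theta$. The angle of $\Omega$ at $O$ is $\omega=\pi/2-\arctan a_0$. We study $\mathcal L=-\Delta+\sigma$, with $\sigma$ real and bounded, under the conditions
$$\partial_nu=r^{-1}\rho u\ \text{ on }S,\qquad u=0\ \text{ on }B,\qquad \partial_xu=0\ \text{ for }x=0,\ \Lambda/2.\tag{3}$$

Let $\kappa>0$ solve $\kappa\tanh\kappa\omega=\rho_0$, and let $\mu_1<\mu_2<\cdots$ be the positive roots of $\mu\tan\mu\omega=-\rho_0$. Note that $\mu_1>\pi/(2\omega)>1/2$. For $\gamma\in[0,\pi)$ and $k\in\mathbb Z$ put
$$w_\gamma=\sin\big(\kappa\log(r/2)+\gamma\big)\cosh\kappa\theta,\qquad \gamma_\kappa=\arg\Gamma(1+i\kappa),\qquad \tau_k=e^{(\gamma+\gamma_\kappa+k\pi)/\kappa}.$$
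Let $\zeta(r)$ be a smooth cutoff with small support, equal to $1$ near $0$. Throughout, we use the pointwise quantity
$$[u]=\big(|\nabla u|^2+r^{-2}|u|^2\big)^{1/2}.$$

The space $V^2_\beta$ consists of the $u$ with $r^\beta\nabla^2u,\ r^{\beta-1}[u]\in L^2(\Omega)$. Call $\widehat w$ *admissible* if it satisfies (3), $\mathcal L\widehat w\in L^2(\Omega)$, and $\widehat w-\zeta w_\gamma\in V^2_{\beta_*}$ for some $\beta_*\in(1-\alpha,1)$. The operator domain of Kozlov and Lokharu is
$$\mathcal D_\gamma=\mathbb C\widehat w+\{v\in V^2_0:\ v\text{ satisfies (3)}\}.$$

We first work with a domain defined without second derivatives. Let $\mathcal E_\gamma$ be the set of $u$ such that

- $[u-d\,\zeta w_\gamma]\in L^2(\Omega)$ for some constant $d=d(u)$;
- $\mathcal Lu\in L^2(\Omega)$, and (3) holds in the usual weak sense away from $O$.

**Theorem.** *Assume (1), and let $\gamma\in[0,\pi)$.*

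**(A)** *The operator $\mathcal L$ on $\mathcal E_\gamma$ is self-adjoint in $L^2(\Omega)$ and has compact resolvent. Below some negative number, its spectrum consists exactly of a sequence of simple eigenvalues $-s_k^2$, $k\ge k_0$, with*
$$s_k=\tau_k\big(1+O(\tau_k^{-\alpha})\big),\qquad k\to\infty.\tag{4}$$

**(B)** *If also (2) holds and $\mu_1>1$, then admissible functions exist, and $\mathcal D_\gamma=\mathcal E_\gamma$ for each of them.*

### Previous work

Under the hypotheses of (B), the conclusion of (A) for $\mathcal D_\gamma$ is Theorem 1.1 of Kozlov and Lokharu [KL]. It is used in [Ko] to study subharmonic bifurcations of Stokes waves. The remainder in (4) is $O(e^{-\pi\alpha k/\kappa})$. It implies the remainder $O(e^{-\alpha k/\kappa})$ stated in [KL], and agrees with the last estimate of the proof there.

The geometric sequence of eigenvalues is classical for the inverse-square potential on a half-line [C, Kr]. For a related singular Robin condition on a smooth boundary, Marletta and Rozenblum [MR] obtained a self-adjoint realization with discrete spectrum, and the asymptotics of its counting functions. Nazarov and Popoff [NP] classified the self-adjoint extensions in that setting.

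The only earlier proof of the full theorem that I know is the one in [KL]. It derives self-adjointness from Kondratiev's theory of corner domains. It then treats four auxiliary problems: on a half-line, on an interval with a parameter-dependent Dirichlet-to-Neumann condition, in an angle, and in a domain with a straightened crest. Weighted second-order estimates near the auxiliary eigenvalues, a Lyapunov–Schmidt reduction and a homotopy complete the argument.

### What is new

The contribution is the proof. An area-preserving shear places $\Omega$ inside its tangent sector. One estimate (Lemma 3) proves self-adjointness on both domains. The same estimate shows that an eigenfunction of either operator with a large negative eigenvalue is an approximate eigenfunction of the other (Lemma 6). The spectral theorem does the rest.

In particular, no boundary value problem is solved near an eigenvalue, and no theorem on corner domains is quoted. The proof also shows that (2) and $\mu_1>1$ are not needed for the spectral statement (A).

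The individual tools are classical. Lemma 1 is Kondratiev's Fourier argument [K], which we give in full in weak form. Extensions are selected by a Wronskian, as in [NP, KL]. The energy inequality uses the IMS localization identity, in the manner of Agmon estimates. Besides textbook spectral and Sobolev space theory, we quote only the asymptotics of Bessel functions and, for (B), local $H^2$ regularity at a regular boundary.

## 2. Weak formulation

Put $\varepsilon=\alpha/2$, so that $\varepsilon<\mu_1$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. The constants $c,C>0$ do not depend on the parameters $s,p,k$. They depend on the functions being estimated only when a subscript says so.

### The shear

Use the coordinates $z=(x,\eta(0)-y)$, and set
$$\Phi(z)=\big(z_1,\ z_2+\eta(z_1)-\eta(0)+a_0z_1\big).$$
This map is bi-Lipschitz and preserves area. By (1),
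$$\Phi(z)=z+O(|z|^{1+\alpha}),\qquad D\Phi=I+O(|z|^\alpha).\tag{5}$$
It maps $\Omega$ into the sector $\Sigma=\{r>0,\ 0<\theta<\omega\}$, and $S$ into the ray $\theta=\omega$.

Unless stated otherwise, $\Omega,S,B$ now denote the images, and $(r,\theta)$ are polar coordinates in the image. Thus $\Omega$ is a bounded Lipschitz domain that coincides with $\Sigma$ in some disc $\{r<3\delta\}$. Put $U=\Sigma\cap\{r<2\delta\}$. We regard $L^2(\Omega)$ as a subspace of $L^2(\Sigma)$.

The sesquilinear form of the problem becomes
$$q_\Omega(u,v)=\int_\Omega\big(A\nabla u\cdot\nabla\bar v+\sigma u\bar v\big)-\int_Sb\,u\bar v\,\frac{dr}r.\tag{6}$$
Here $A=D\Phi\,D\Phi^{T}=I+O(r^\alpha)$ is real, symmetric and uniformly positive, and
$$b=\rho\,x\sqrt{1+\eta'^2}\Big/\sqrt{x^2+(\eta-\eta(0))^2}=\rho_0+O(r^\alpha).$$
The model form $q_\Sigma$ is (6) on $\Sigma$ with $A=I$, $\sigma=0$ and $b=\rho_0$. For the model, $S$ is the whole ray and $B$ is empty.

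From now on **$G$ is either $\Omega$ or $\Sigma$**, and $q=q_G$. The arguments of $q$ are always $H^1$ on each set $G\cap\{1/R<r<R\}$ and vanish on $B$. The test space $\mathcal C(G)$ consists of those that also vanish for small and for large $r$.

### Elementary bounds

On a circular arc across the sector,
$$|u\bar v|(r,\omega)\le\int_0^\omega\big(\omega^{-1}|u\bar v|+|\partial_\theta(u\bar v)|\big)d\theta\le C\int_0^\omega\big(|u|[v]+[u]|v|\big)\,r\,d\theta.\tag{7}$$
For $G=\Omega$ we use (7) near $O$ and the ordinary $W^{1,1}$ trace inequality on the rest of $S$. In both cases
$$\int_S|u\bar v|\,\frac{dr}r\le C\int_Gr^{-1}\big(|u|[v]+[u]|v|\big).$$
Hence $q(u,v)$ is defined whenever $[u][v]$ is integrable, and
$$|q(u,v)|\le C\int_G[u][v],\qquad q(v,v)\ge c\|[v]\|^2-C\|v/r\|^2.\tag{8}$$

Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$\chi_s=\chi(sr),\qquad \zeta=\chi_{1/\delta},\qquad m_s=\min(sr,1).$$
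Then $[\chi_su]\le C[u]$ and $|\nabla m_s|\le m_s/r\le s$. For a real cutoff $g$,
$$q(u,gv)-q(gu,v)=\int_GA\nabla g\cdot(\bar v\nabla u-u\nabla\bar v).\tag{9}$$
Let $G,G'\in\{\Omega,\Sigma\}$ and $s\ge1/\delta$. By (9), (7) and the bounds on $A-I$, $b-\rho_0$ and $\sigma$,
$$|q_{G'}(\chi_su,v)-q_G(u,\chi_sv)|\le C\int_{r<2/s}(sr+r^\alpha)[u][v].\tag{10}$$
In particular,
$$|q_{G'}(\zeta u,v)-q_G(u,\zeta v)|\le C\int_Ur^\alpha[u][v].\tag{11}$$

### The energy space

Let $H=H(G)$ be the Hilbert space of functions as above for which
$$\|u\|_s^2=\|m_s^\varepsilon[u]\|^2+s^2\|u\|^2$$
is finite. All $s>0$ give equivalent norms.

The space $\mathcal C(G)$ is dense in $H$, because $(1-\chi_R)\chi_{1/R}u\to u$ as $R\to\infty$ by dominated convergence. The same cutoffs give density for each norm $\|r^\beta[u]\|$.

Restriction from $H$ to $L^2$ of a bounded part of $G$ is compact. This follows from Rellich's theorem and the bound $\int_{r<R}|u|^2\le R^{2-\alpha}\|u\|_1^2$ for $R\le1$.

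Let $H^*$ be the space of bounded antilinear functionals on $H$, with pairing $\langle\cdot,\cdot\rangle$ and dual norms $\|\cdot\|_{s,*}$. Then $L^2(G)\subset H^*$, with $\|F\|_{s,*}\le\|F\|/s$.

Let $X=X(G)$ be the set of $u\in H$ for which $q(u,\cdot)$ extends from $\mathcal C(G)$ to an element of $H^*$. We call this element $Pu$. Using the same cutoffs and (8), we have
$$\langle Pu,v\rangle=q(u,v)\qquad\text{whenever }v\in H\text{ and }[u][v]\in L^1(G).$$

## 3. Analysis at the corner

Let $N$ be the span of $r^{\pm i\kappa}\cosh\kappa\theta$. Each $\ell\in N$ satisfies $[\ell]=O(1/r)$ and $q_\Sigma(\ell,\cdot)=0$ on $\mathcal C(\Sigma)$. If $\ell\ne0$, then $[\ell]\notin L^2(U)$, because $\ell$ is periodic in $\log r$.

**Lemma 1.**

(a) *Let $0<|\beta|<\mu_1$, and let $F$ be an antilinear functional on $\mathcal C(\Sigma)$ with $|F(v)|\le M\|r^{-\beta}[v]\|$. There is exactly one $u$ with $r^\beta[u]\in L^2(\Sigma)$ and $q_\Sigma(u,\cdot)=F$. It satisfies $\|r^\beta[u]\|\le C_\beta M$.*

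(b) *Let $0<\beta<\mu_1$. Suppose that $r^\varepsilon[u]\in L^2(\Sigma)$ and $|q_\Sigma(u,v)|\le M\|r^\beta[v]\|$ on $\mathcal C(\Sigma)$. Then $r^{-\beta}[u-\ell]\in L^2(\Sigma)$ for some $\ell\in N$.*

*Proof.* The Sturm–Liouville problem
$$-\phi''=\nu\phi,\qquad \phi'(0)=0,\qquad \phi'(\omega)=\rho_0\phi(\omega)$$
has eigenvalues $\nu_0=-\kappa^2$ and $\nu_j=\mu_j^2$ for $j\ge1$. Its form domain is $H^1(0,\omega)$. Let $\phi_j$ be real orthonormal eigenfunctions; $\phi_0$ is a multiple of $\cosh\kappa\theta$. Put $t=\log r$, and expand $u=\sum u_j(t)\phi_j$ and $v=\sum v_j(t)\phi_j$.

(a) Let $\hat u_j$ and $\hat v_j$ be the Fourier transforms of $e^{\beta t}u_j$ and $e^{-\beta t}v_j$. By Plancherel's theorem,
$$\|r^\beta[u]\|^2\asymp\sum_j\int(1+\xi^2+|\nu_j|)\,|\hat u_j|^2d\xi,$$
and likewise for $\|r^{-\beta}[v]\|^2$. Also
$$q_\Sigma(u,v)=\sum_j\int\big((\xi+i\beta)^2+\nu_j\big)\,\hat u_j\overline{\hat v_j}\,d\xi.$$
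The multiplier never vanishes, since $\beta\ne0$ and $\beta^2\neq\nu_j$. Its ratio to $1+\xi^2+|\nu_j|$ tends to $1$ as $|\xi|+j\to\infty$. So the modulus of this ratio lies between two positive constants, and dividing by the multiplier proves (a).

(b) By (a) with $-\beta$ in place of $\beta$, there is $w$ with $r^{-\beta}[w]\in L^2(\Sigma)$ and $q_\Sigma(u-w,\cdot)=0$. Each $y=u_j-w_j$ solves $y''=\nu_jy$, and $e^{-\max(\varepsilon,\beta)|t|}y\in L^2(\mathbb R)$. Since $\max(\varepsilon,\beta)<\mu_1$, this forces $y=0$ for $j\ge1$. Hence $u-w\in N$. ∎

For $\ell,\ell'\in N$ put
$$W(\ell,\ell')=\int_0^\omega r\big(\overline{\ell'}\,\partial_r\ell-\ell\,\partial_r\overline{\ell'}\big)\,d\theta.$$
Up to a positive factor, this is a Wronskian for $y''=-\kappa^2y$, so it does not depend on $r$. As $w_\gamma$ is real, $W(\ell,w_\gamma)=0$ if and only if $\ell\in\mathbb Cw_\gamma$.

**Lemma 2.** *We have $\zeta N\subset X$. For each $u\in X$ there is a unique $\ell_u\in N$ with $[u-\ell_u]\in L^2(U)$. For $u,v\in X$,*
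$$\langle Pu,v\rangle-\overline{\langle Pv,u\rangle}=W(\ell_u,\ell_v).\tag{12}$$

*Proof.* If $\ell\in N$, then $r^\varepsilon[\ell]\in L^2(U)$ and $q_\Sigma(\ell,\zeta v)=0$ for test functions $v$. So (11) gives $\zeta\ell\in X$.

If $u\in X$ and $v\in\mathcal C(\Sigma)$, then (11) gives
$$|q_\Sigma(\zeta u,v)|\le|\langle Pu,\zeta v\rangle|+C\int_Ur^\alpha[u][v]\le C_u\|r^\varepsilon[v]\|.$$
Lemma 1(b) provides $\ell_u\in N$ with $r^{-\varepsilon}[u-\ell_u]\in L^2(U)$. It is unique, because $[\ell]\notin L^2(U)$ for nonzero $\ell\in N$.

To prove (12), take $g=1-\chi_s$ in (9) and let $s\to\infty$. The left side tends to the left side of (12). On the right, replace $A,u,v$ by $I,\ell_u,\ell_v$. The integral then equals $W(\ell_u,\ell_v)$, since $\int_0^\infty g'(r)\,dr=1$. The error of this replacement is at most
$$C\int_{1/s<r<2/s}\Big(r^\alpha[u][v]+[u-\ell_u][v]+[\ell_u][v-\ell_v]\Big).$$
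It tends to zero, because the integrand is in $L^1(U)$ by the Cauchy–Schwarz inequality. ∎

The next lemma is the main estimate. It requires no condition on $\ell_u$.

**Lemma 3.** *There is $s_0$ such that, for all $u\in X$, $p>0$ and $s\ge s_0$,*
$$c\|m_p[u]\|^2\le\operatorname{Re}\langle Pu,m_p^2u\rangle+Cp^2\|u\|^2,\tag{13}$$
$$\|u\|_s\le C\big(\|Pu\|_{s,*}+s\|u\|\big).\tag{14}$$

*Proof.* Write $m=m_p$. Since $[m^2u]\le3m^2[u]$ and $m[u]\in L^2$, we have
$$\operatorname{Re}\langle Pu,m^2u\rangle=\operatorname{Re}q(u,m^2u)=q(mu,mu)-\int_G(A\nabla m\cdot\nabla m)|u|^2.$$
Now (13) follows from (8) and $|\nabla m|\le m/r\le p$.

For (14), let $s\ge1/\delta$ and $v\in\mathcal C(\Sigma)$. On the support of $\chi_s$ we have $sr\le2$, so $\|\chi_sv\|_s\le C\|(sr)^{-\varepsilon}[v]\|$. By (10) and Cauchy–Schwarz,
$$|q_\Sigma(\chi_su,v)|\le CM\|(sr)^{-\varepsilon}[v]\|,\qquad M=\|Pu\|_{s,*}+\|m_s[u]\|+s^{-\alpha}\|u\|_s.$$
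Lemma 1(a) with $\beta=\varepsilon$ gives $\|(sr)^\varepsilon[\chi_su]\|\le CM$.

For $r<1/s$ we have $\chi_s=1$, and for $r\ge1/s$ we have $m_s=1$. Therefore $\|u\|_s\le CM+s\|u\|$. Square this and apply (13) with $p=s$, using $\|m_s^2u\|_s\le3\|u\|_s$. The result is
$$\|u\|_s^2\le C\Big(\|Pu\|_{s,*}^2+\|Pu\|_{s,*}\|u\|_s+s^2\|u\|^2+s^{-2\alpha}\|u\|_s^2\Big).$$
For large $s$ the last term is absorbed on the left, and (14) follows. ∎

## 4. Self-adjointness

Put $X_\gamma=\{u\in X:\ell_u\in\mathbb Cw_\gamma\}$. This space contains $\mathcal C(G)$ and $\zeta w_\gamma$. By (12), $P$ is symmetric on $X_\gamma$, and for $u\in X$,
$$u\in X_\gamma\iff\langle Pu,\zeta w_\gamma\rangle=\overline{\langle P(\zeta w_\gamma),u\rangle}.\tag{15}$$
Let $T_G$ be the restriction of $P$ to $\{u\in X_\gamma:Pu\in L^2(G)\}$.

The operator $T_\Omega$ is the one in part (A). Indeed, conditions of the form $r^\beta[u]\in L^2$ are unchanged by the bi-Lipschitz map $\Phi$. Also $|\nabla^jw_\gamma|\le Cr^{-j}$ for $j\le2$ and $0\le\theta\le\pi$, so (5) gives
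$$[w_\gamma\circ\Phi-w_\gamma]=O(r^{\alpha-1})\quad\text{near }O.\tag{16}$$
This is square integrable near $O$. Thus the unitary map $u\mapsto u\circ\Phi$ carries $T_\Omega$ to $\mathcal L$ on $\mathcal E_\gamma$, with $\ell_u=d(u\circ\Phi)\,w_\gamma$.

**Proposition 4.** *The operator $T_G$ is self-adjoint, and $T_\Omega$ has compact resolvent. For $s\ge s_0$, $\lambda=\pm is^2$ and $u\in X_\gamma$,*
$$\|u\|_s\le C\|(P-\lambda)u\|_{s,*}.\tag{17}$$

*Proof.* Put $F=(P-\lambda)u$. Since $\langle Pu,u\rangle$ is real,
$$s^2\|u\|^2=|\operatorname{Im}\langle F,u\rangle|\le\|F\|_{s,*}\|u\|_s.$$
Combining this with (14) and $\|Pu\|_{s,*}\le\|F\|_{s,*}+s\|u\|$ gives (17).

We show that $P-\lambda:X_\gamma\to H^*$ is onto. If $(P-\lambda)u_j\to F$ in $H^*$, then $u_j$ converges in $H$ to some $u$, by (17). Testing against $\mathcal C(G)$ gives $Pu=F+\lambda u$, and (15) passes to the limit. So the range is closed.

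Suppose that $v\in H$ annihilates the range, that is,
$$\langle Pu,v\rangle=\lambda(u,v)\qquad\text{for all }u\in X_\gamma.$$
Taking $u\in\mathcal C(G)$ shows that $v\in X$ and $Pv=\bar\lambda v$. Taking $u=\zeta w_\gamma$ then shows that $v\in X_\gamma$, by (15). Now (17) for $\bar\lambda$ gives $v=0$. So the range is all of $H^*$.

Thus $T_G$ is symmetric and both $T_G\pm is^2$ map onto $L^2(G)$. These two properties imply that $T_G$ is densely defined and self-adjoint. By (17), the resolvent maps $L^2(G)$ boundedly into $H$. It is therefore compact when $G=\Omega$. ∎

## 5. The negative eigenvalues

We use the following standard facts [DLMF, §§10.25, 10.30, 10.45]. The solutions of
$$x^2y''+xy'=(x^2+\mu^2)y$$
that lie in $L^2(x\,dx)$ near infinity are the multiples of $K_\mu$. This function and its derivative decay exponentially. As $x\downarrow0$, $K_\mu(x)\sim c_\mu x^{-\mu}$ with $c_\mu>0$ if $\mu>0$, while
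$$K_{i\kappa}(x)=-\Big(\frac\pi{\kappa\sinh\pi\kappa}\Big)^{1/2}\sin\big(\kappa\log(x/2)-\gamma_\kappa\big)+O(x^2).\tag{18}$$
Formula (18) comes from a convergent series and may be differentiated.

**Lemma 5.** *The negative spectrum of $T_\Sigma$ consists of the simple eigenvalues $-\tau_k^2$, $k\in\mathbb Z$.*

*Proof.* Let $-s^2$ be in the spectrum, with $s>0$. Choose $u_j$ with $\|u_j\|=1$ and $\|(T_\Sigma+s^2)u_j\|\to0$. By (14) at $s_0$, the sequence is bounded in $H$. By (13),
$$s^2\|m_pu_j\|^2\le Cp^2+o(1).$$
For a small fixed $p$, it follows that $\int_{r<1/p}|u_j|^2\ge1/2$ for large $j$. By local compactness, a subsequence has a nonzero weak limit in $L^2$. This limit is an eigenfunction. So the negative spectrum contains only eigenvalues.

Now let $T_\Sigma u=-s^2u$. Testing with radial multiples of $\phi_j$ shows that the $\phi_j$-coefficient of $u$ solves the Bessel equation with $x=sr$ and $\mu^2=\nu_j$. It is therefore a multiple of $K_{\sqrt{\nu_j}}(sr)$. For $j\ge1$ the multiple is zero, because $r^{\varepsilon-1}u\in L^2(U)$ and $\mu_j>\varepsilon$. So $u$ is a multiple of $K_{i\kappa}(sr)\cosh\kappa\theta$.

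For every $s>0$ this function lies in $X$ and solves $Pu=-s^2u$. By (18), it lies in $X_\gamma$ exactly when $\kappa\log s-\gamma_\kappa\in\gamma+\pi\mathbb Z$. ∎

**Lemma 6 (transplantation).** *Let $\{G,G'\}=\{\Omega,\Sigma\}$, in either order. Suppose that $T_Gu=-s^2u$, $\|u\|=1$ and $s\ge s_0$. Then*
$$\|u-\zeta u\|\le Cs^{-1},\qquad \big\|f(s^{-2}T_{G'})\,\zeta u\big\|\le Cs^{-\alpha},\qquad\text{where }f(\lambda)=\frac{\lambda+1}{\lambda-i}.$$

*Proof.* Inequality (13) reads $c\|m_p[u]\|^2+s^2\|m_pu\|^2\le Cp^2$. Divide by $p^2$ and let $p\downarrow0$, so that $m_p/p\uparrow r$. Together with (14), this gives
$$\|r[u]\|\le C,\qquad \|ru\|\le C/s,\qquad \|u\|_s\le Cs.$$
The middle bound proves the first claim.

Let $v\in\mathcal C(G')$. The eigenvalue equation gives $s^2(\zeta u,v)=-q_G(u,\zeta v)$. Since $\alpha\le1$, we have $(sr)^\alpha\le(m_s^\varepsilon+sr)\,m_s^\varepsilon$. Hence, by (11),
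$$\begin{aligned}|q_{G'}(\zeta u,v)+s^2(\zeta u,v)|&\le C\int_Ur^\alpha[u][v]\\&\le Cs^{-\alpha}\big(\|u\|_s+s\|r[u]\|\big)\|v\|_s\le Cs^{1-\alpha}\|v\|_s.\end{aligned}$$
Write $P'$ for the map $P$ on $G'$. We have shown that $\zeta u\in X(G')$ and
$$\|(P'+s^2)\zeta u\|_{s,*}\le Cs^{1-\alpha}.$$
Moreover $\ell_{\zeta u}=\ell_u$, so $\zeta u\in X_\gamma(G')$. The function
$$h=f(s^{-2}T_{G'})\zeta u=\zeta u+(1+i)s^2(T_{G'}-is^2)^{-1}\zeta u$$
therefore lies in $X_\gamma(G')$, and it satisfies $(P'-is^2)h=(P'+s^2)\zeta u$. By (17), $s\|h\|\le\|h\|_s\le Cs^{1-\alpha}$. ∎

**Proof of (A).** By Proposition 4, only the description of the large negative eigenvalues remains.

For real $\lambda$ we have $|f(\lambda)|\ge c\min(1,|\lambda+1|)$. In Lemma 6, $\|\zeta u\|\ge1/2$ for large $s$. The spectral theorem therefore gives
$$\operatorname{dist}\big(-s^2,\operatorname{spec}T_{G'}\big)\le Cs^{2-\alpha}\tag{19}$$
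whenever $-s^2$ is an eigenvalue of $T_G$ and $s$ is large. Put
$$I_k=\{s:\ |s/\tau_k-1|\le C_1\tau_k^{-\alpha}\},$$
with $C_1$ sufficiently large. These intervals are disjoint for large $k$, since $\tau_{k+1}/\tau_k=e^{\pi/\kappa}$.

*Exhaustion.* Apply (19) with $G=\Omega$, and use Lemma 5. Every large $s$ with $-s^2\in\operatorname{spec}T_\Omega$ lies in some $I_k$ with $k$ large.

*Existence.* Apply (19) with $G=\Sigma$ and $s=\tau_k$. For every large $k$, the interval $I_k$ contains an $s$ with $-s^2\in\operatorname{spec}T_\Omega$.

*Uniqueness and simplicity.* Let $\psi_k$ be a normalized eigenfunction of $T_\Sigma$ for $-\tau_k^2$. Suppose that $T_\Omega u=-s^2u$, with $\|u\|=1$, $s\in I_k$ and $k$ large. By Lemma 5,
$$|f(\lambda/s^2)|\ge c\qquad\text{for }\lambda\in\operatorname{spec}T_\Sigma\setminus\{-\tau_k^2\}.$$
Lemma 6 then shows that $\zeta u$, and hence $u$, lies within $C\tau_k^{-\alpha}$ of the line $\mathbb C\psi_k$ in $L^2(\Sigma)$. In particular, $|(u,\psi_k)|^2>1/2$ for large $k$. By Bessel's inequality, two orthonormal functions cannot both have this property. So $I_k$ accounts for exactly one eigenvalue of $T_\Omega$, counted with multiplicity. ∎

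## 6. Identification of the domain

We now assume (2) and $\mu_1>1$, and prove (B). Let $u\in\mathcal E_\gamma$ and $d=d(u)$. In the original coordinates put $w=u-d\,\zeta w_\gamma$. We claim that
$$w\in V^2_{1-\beta}\quad\text{for every }\beta\in(0,\alpha),\text{ and also for }\beta=1\text{ if }d=0.\tag{20}$$

**Step 1: first derivatives.** Work in the sheared coordinates. Suppose that $\beta\in(0,1]$ and $r^{\alpha-\beta}[u]\in L^2(U)$. For $v\in\mathcal C(\Sigma)$, (11) and $|v|\le r[v]$ give
$$|q_\Sigma(\zeta u,v)|\le\|T_\Omega u\|\,\|\zeta v\|+C\int_Ur^\alpha[u][v]\le C_{u,\beta}\|r^\beta[v]\|.$$
Since $\beta\le1<\mu_1$, Lemma 1(b) and the uniqueness of $\ell_u$ give $r^{-\beta}[u-\ell_u]\in L^2(U)$.

The supposition holds for every $\beta\in(0,\alpha)$, because $[u-\ell_u]\in L^2(U)$ and $[\ell_u]=O(1/r)$. If $\ell_u=0$, the conclusion for $\beta$ implies the supposition for $\min(\beta+\alpha,1)$, so finitely many steps reach $\beta=1$.

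Return to the original coordinates. By (16), $r^{-\beta}[w]\in L^2(\Omega)$ for all the $\beta$ listed in (20).

**Step 2: second derivatives.** We use the standard local regularity theorem [M, Theorem 4.18]. Suppose that $v\in H^1$ and $\Delta v\in L^2$ near a $C^{1,1}$ boundary arc, and that either $v=0$ or $\partial_nv=g\in H^{1/2}$ on the arc. Then $v\in H^2$ in a smaller neighbourhood, with norm at most
$$C\big(\|\Delta v\|_{L^2}+\|v\|_{H^1}+\|g\|_{H^{1/2}}\big).$$
The last term is absent in the Dirichlet case and in the interior version. The constant depends only on the sizes of the neighbourhoods and the $C^{1,1}$ bounds of the arc. A Robin term with a Lipschitz coefficient can be included in $g$.

At the vertical sides we first reflect evenly. This removes the three corners other than $O$: the reflected top is $C^2$ at $x=\Lambda/2$, and the reflected Robin coefficient is Lipschitz. So $u$ is $H^2$ away from $O$, and satisfies (3) in the sense of traces.

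Near $O$ we have $\Delta w=\Delta u\in L^2$, and $\partial_xw=0$ on $x=0$. On $S$,
$$\partial_nw-r^{-1}\rho w=-d\,g,\qquad g=\partial_nw_\gamma-r^{-1}\rho w_\gamma.$$
Write $w_\gamma=Y(r)\cosh\kappa\theta$, and let $n_r,n_\theta$ be the polar components of $n$. Then
$$rg=n_r\,rY'\cosh\kappa\theta+Y\,(n_\theta\,\kappa\sinh\kappa\theta-\rho\cosh\kappa\theta).$$
By (1) and (2), the functions $\theta-\omega$, $n_r$, $n_\theta-1$ and $\rho-\rho_0$ are $O(x^\alpha)$ along $S$, with derivatives $O(x^{\alpha-1})$. Since $\kappa\sinh\kappa\omega=\rho_0\cosh\kappa\omega$, we obtain
$$|g|+x\,|dg/dx|=O(x^{\alpha-1}).$$

For small $R$ put $\Omega_R=\Omega\cap\{R<r<2R\}$ and $\Omega_R'=\Omega\cap\{R/2<r<4R\}$. After dilation by $1/R$, the top boundaries are uniformly $C^2$ and the Robin coefficients are uniformly $C^1$. Applying the local estimate and scaling back gives
$$\|\nabla^2w\|_{L^2(\Omega_R)}\le C\Big(\|\Delta u\|_{L^2(\Omega_R')}+R^{-1}\|[w]\|_{L^2(\Omega_R')}+|d|R^{\alpha-1}\Big).$$
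Multiply by $R^{1-\beta}$, square, and sum over small dyadic $R$. The sum is finite by Step 1, and because $\beta<\alpha$ when $d\ne0$. This proves (20).

**Step 3: conclusion.** Suppose that $d$ vanished on all of $\mathcal E_\gamma$. Then $\mathcal E_\gamma\subset\mathcal E_{\gamma'}$ for every $\gamma'\in[0,\pi)$, and the corresponding self-adjoint operators would coincide. This contradicts (4), which gives $\kappa\log s_k-\gamma_\kappa\to\gamma$ modulo $\pi$. So some $u\in\mathcal E_\gamma$ has $d(u)=1$, and this function is admissible by (20).

Conversely, integration by parts against test functions shows that every admissible $\widehat w$ lies in $\mathcal E_\gamma$, with $d(\widehat w)=1$. In the same way, every $v\in V_0^2$ satisfying (3) lies in $\mathcal E_\gamma$, with $d(v)=0$. Hence $\mathcal D_\gamma\subset\mathcal E_\gamma$.

Finally, let $u\in\mathcal E_\gamma$. The function $u-d(u)\widehat w$ has $d=0$, so it lies in $V^2_0$ by (20), and it satisfies (3). Hence $\mathcal E_\gamma\subset\mathcal D_\gamma$. This proves (B) and completes the proof of the theorem. ∎
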